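\documentclass[11pt,reqno]{article}
\usepackage{amsmath, amssymb, amsthm, a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\p}{\partial}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\BI}{{\bf I}}
\newcommand{\BK}{{\bf K}}
\newcommand{\BS}{{\bf S}}
\newcommand{\BT}{{\bf T}}
\newcommand{\GO}{\Omega}
\newcommand{\hatna}{\widehat{\nabla}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\numberwithin{equation}{section}

\begin{document}

\title{Elastic Neumann--Poincar\'e operators on Lipschitz domains: Compactness of the cubic polynomial and flatness of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

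\begin{abstract}
Let $\BK$ be the elastic Neumann--Poincar\'e operator on the energy space of a bounded Lipschitz domain in $\Rbb^d$, $d\ge3$. If the boundary is smooth, then $\BK(\BK^2-k_0^2\BI)$ is known to be compact, where $k_0$ depends only on the Lam\'e parameters. We prove that this operator is compact if and only if the boundary is asymptotically flat. More precisely, its essential norm and the excess of the essential norm of $\BK$ over $k_0$ are both comparable to the small-scale deviation of the boundary from hyperplanes. The proofs use a Schur test in the bulk and a new rigidity theorem for the half-space.
\end{abstract}

\section{Introduction}

The Neumann--Poincar\'e (NP) operator is the boundary integral operator in the jump formula for the single layer potential. For the Laplacian it is self-adjoint on $H^{-1/2}$ with the energy inner product \cite{KPS}, and its spectrum reflects the regularity of the boundary. It is compact on $C^{1,\alpha}$ boundaries, whereas a corner creates an interval of essential spectrum \cite{PP17}. In the plane the borderline is understood through the Grunsky operator, which is compact exactly for asymptotically conformal curves (see \cite{GJones, PP14}).

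The NP operator $\BK$ of the Lam\'e system is not compact even on smooth boundaries \cite{DKV}. In two dimensions $\BK^2-k_0^2\BI$ is compact on $C^{1,\alpha}$ curves, with a constant $k_0$ given by the Lam\'e parameters \cite{AJKKY}. Ando, Kang and Miyanishi \cite{AKM} proved that $\BK(\BK^2-k_0^2\BI)$ is compact on $C^\infty$ surfaces in $\Rbb^3$, and deduced that the eigenvalues form three sequences tending to $0$ and $\pm k_0$ (see also \cite{MR}, and \cite{Roz} for their asymptotics). Kang and Kawagoe \cite{KK} lowered the regularity to $C^{1,\alpha}$, $\alpha>0$. Fukushima, Ji and Kang \cite{FJK} treated all dimensions for $\alpha>1/2$, and related $\pm k_0$ to divergence-free and rotation-free fields. For operators of layer potential type on $L^p$, a symbol calculus is available when the normal has vanishing mean oscillation (VMO) \cite{HMT}. All of these give sufficient conditions. To our knowledge, no necessary and sufficient condition was known.

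In this paper we determine all Lipschitz domains, in every dimension $d\ge3$, for which the theorem of \cite{AKM} holds. They are the domains whose boundary is asymptotically flat. This class contains every $C^1$ domain, and also domains whose normal is not in VMO. For all other Lipschitz domains the essential spectrum leaves the interval $[-k_0,k_0]$, and we find by how much, up to constant factors.

We work with the energy formulation of the NP operator, which goes back to Poincar\'e (see \cite{KPS, PP14}). For the Laplacian, Jung \cite{Jung} showed in this framework that the spectrum of a blow-up limit belongs to the essential spectrum. Lemma \ref{lem:blow} below is the elastic version of that principle. The main new ingredient is a rigidity theorem, Lemma \ref{lem:rigid}. Its proof follows the pattern of the blow-up argument in De Giorgi's regularity theory for minimal surfaces.

The results are stated in section \ref{sec:state}. Section \ref{sec:proj} expresses $\BK$ through a projection which is independent of the domain. Sections \ref{sec:upper} and \ref{sec:lower} contain the upper and the lower estimate on Lipschitz graphs, and section \ref{sec:proof} transfers them to bounded domains. A short conclusion lists what remains open.

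\section{Statements of results}\label{sec:state}

Let $d\ge3$ and write $x=(x',x_d)\in\Rbb^d$. For a function $\phi$ on $\Rbb^{d-1}$ put $D_\phi=\{x_d>\phi(x')\}$. A bounded domain $\GO$ is \emph{Lipschitz with constant $L$} if near each boundary point it coincides, after a rigid motion, with $D_\phi$ for an $L$-Lipschitz function $\phi$.

The Lam\'e parameters satisfy $\mu>0$ and $d\lambda+2\mu>0$. For a symmetric matrix $\tau$ and a vector field $u$ let
$$
\Cbb\tau=\lambda(\operatorname{tr}\tau)I+2\mu\tau,\qquad \hatna u=\tfrac12(\nabla u+\nabla u^T),\qquad \Lcal u=\nabla\cdot\Cbb\hatna u .
$$
The conormal derivative is $\p_\nu u=(\Cbb\hatna u)n$, with $n$ the outward unit normal. Let ${\bf\Gamma}$ be the Kelvin matrix, that is, the fundamental solution of $\Lcal$ vanishing at infinity. The single layer potential and the elastic NP operator are
$$
\BS[f](x)=\int_{\p\GO}{\bf\Gamma}(x-y)f(y)\,d\sigma(y),\qquad
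\BK[f](x)=\text{p.v.}\int_{\p\GO}\p_{\nu_x}{\bf\Gamma}(x-y)f(y)\,d\sigma(y).
$$
We equip $\Hcal=H^{-1/2}(\p\GO)^d$ with the inner product $-\langle f,\BS[g]\rangle$. It gives an equivalent norm, and $\BK$ is bounded and self-adjoint for it \cite{AJKKY, DKV}. We write $\sigma_\ess$ and $\|\cdot\|_\ess$ for the essential spectrum and the essential norm, and set
$$
k_0=\frac{\mu}{2(\lambda+2\mu)}\in\Big(0,\frac12\Big),\qquad
\kappa=\frac{1+2k_0}{1-2k_0}=\frac{\lambda+3\mu}{\lambda+\mu}>1,\qquad p_3(t)=t(t^2-k_0^2).
$$
Throughout, $c$ and $C$ denote positive constants depending only on $d,\lambda,\mu$ and $L$.

Flatness is measured by the $\beta$-numbers of Jones \cite{PJones}:
\beq\label{theta}
\beta_\GO(x,r)=\inf_\Pi\sup_{z\in\p\GO\cap B(x,r)}\frac{\operatorname{dist}(z,\Pi)}{r},\qquad
\theta(\GO)=\limsup_{r\to0}\sup_{x\in\p\GO}\beta_\GO(x,r),
\eeq
where $\Pi$ ranges over all hyperplanes. We call $\p\GO$ \emph{asymptotically flat} if $\theta(\GO)=0$.

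\begin{theorem}\label{thm:main}
Let $\GO\subset\Rbb^d$, $d\ge3$, be a bounded Lipschitz domain with constant $L$. Then $\{-k_0,0,k_0\}\subset\sigma_\ess(\BK)$, and
\beq\label{main}
c\,\theta(\GO)\le\|\BK\|_\ess-k_0\le\frac{1}{2k_0^2}\,\|p_3(\BK)\|_\ess\le C\,\theta(\GO).
\eeq
\end{theorem}

The case $\theta(\GO)=0$ gives the following characterization.

\begin{theorem}\label{thm:char}
For a bounded Lipschitz domain $\GO\subset\Rbb^d$, $d\ge3$, the following are equivalent:
\begin{enumerate}
\item[(i)] $p_3(\BK)$ is compact;
\item[(ii)] $\Hcal$ has an orthonormal basis of eigenfunctions of $\BK$ whose eigenvalues form three infinite sequences converging to $0$, $k_0$ and $-k_0$;
\item[(iii)] $\sigma_\ess(\BK)\subset[-k_0,k_0]$;
\item[(iv)] $\p\GO$ is asymptotically flat.
\end{enumerate}
Whether or not these hold, none of $\BK(\BK-k_0\BI)$, $\BK(\BK+k_0\BI)$ and $\BK^2-k_0^2\BI$ is compact.
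\end{theorem}

Condition (iv) says that the boundary is locally the graph of a function in the little Zygmund class. It holds for $C^1$ boundaries and, by Morrey's inequality, for Lipschitz graphs with gradient in VMO. It is strictly weaker than the latter condition. Indeed, constructions of Kahane and Hungerford give a set $F\subset(0,1)$ with $0<|F|<1$ such that $t\mapsto|F\cap(0,t)|$ is in the little Zygmund class (see \cite{NS}). The graph of $x'\mapsto|F\cap(0,x_1)|$ is then asymptotically flat, although its normal takes exactly two values almost everywhere. On the other hand, a single edge or conical point violates (iv).

Here is the idea of the proof. By localization it suffices to consider graph domains $D_\phi$. The upper bound comes from writing $p_3(\BK)$ with bulk kernels which converge absolutely, and comparing them with those of a half-space. For the lower bound, we test the inequality $\|\BK\|\le k_0$ with an eigenfunction of the half-space and with its mirror image. Each test gives a term linear in $\phi$, and the two terms have opposite signs. Taken separately, the two inequalities yield a linear equation which has only affine solutions. Their sum yields a Caccioppoli inequality, which provides the compactness needed to pass to that equation.

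\section{NP operators and the projection onto strain fields}\label{sec:proj}

Let $V=\{u\in L^{2d/(d-2)}(\Rbb^d)^d:\nabla u\in L^2\}$. For $u,v\in V$ and a measurable set $A$ put
$$
e(u,v)=\Cbb\hatna u:\hatna v,\qquad E_A(u,v)=\int_Ae(u,v)\,dx,\qquad E_A(u)=E_A(u,u),\qquad E=E_{\Rbb^d}.
$$
By Korn's inequality in $\Rbb^d$, $E(u)$ is comparable to $\|\nabla u\|_{L^2}^2$. We take $E$ as the inner product of $V$, and define a self-adjoint operator $\BT_A$ on $V$ by
$$
E(\BT_Au,v)=\tfrac12\big(E_{A^c}(u,v)-E_A(u,v)\big).
$$
Clearly $\|\BT_A\|\le1/2$, and similar sets give unitarily equivalent operators.

Let $X$ be the space of symmetric matrix fields in $L^2(\Rbb^d)$, with the inner product $\int\Cbb\tau:\tau'$. We identify $V$ with $\hatna V\subset X$. The orthogonal projection onto this subspace is $P\tau=\hatna\Lcal^{-1}\nabla\cdot\Cbb\tau$. It is a Fourier multiplier whose symbol is homogeneous of degree $0$ and smooth away from the origin. If $\chi_A$ denotes the indicator function of $A$, then on $V$
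\beq\label{TP}
\BT_A=Ps_A,\quad s_A=\tfrac12(\chi_{A^c}-\chi_A),\qquad \tfrac14\BI-\BT_A^2=P\chi_AP\chi_{A^c}.
\eeq
In particular, for every continuous function $f$,
\beq\label{strong}
\chi_{A_n}\to\chi_A\ \text{ a.e.}\quad\Longrightarrow\quad f(\BT_{A_n})\to f(\BT_A)\ \text{ strongly}.
\eeq

Suppose that $A$ is $\GO$ or a Lipschitz graph domain. Let $V_A$ consist of the fields in $V$ which vanish a.e. outside $A$. Then we have the orthogonal decomposition
$$
V=V_A\oplus V_{A^c}\oplus\Gcal_A,\qquad \Gcal_A=\{u\in V:\Lcal u=0\text{ in }\Rbb^d\setminus\p A\}.
$$
The first two summands make up the fields with zero trace on $\p A$, and $\BT_A$ equals $-1/2$ and $1/2$ on them. Thus $\Gcal_A$ is invariant under $\BT_A$.

\begin{lemma}\label{lem:ident}
We have $\sigma_\ess(\BK)=\sigma_\ess(\BT_\GO)\setminus\{\pm1/2\}$.
\end{lemma}

\begin{proof}
The jump formula $\p_\nu\BS[f]|_\pm=(\pm\frac12\BI+\BK)[f]$, where $+$ is the exterior side, and Green's formula (see \cite{DKV, McLean}) give
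$$
E_\GO(\BS f,v)=\langle(\BK-\tfrac12\BI)f,v\rangle,\qquad E_{\GO^c}(\BS f,v)=-\langle(\BK+\tfrac12\BI)f,v\rangle .
$$
Hence $E(\BS f,v)=-\langle f,v\rangle$. So $\BS$ maps $\Hcal$ unitarily onto $\Gcal_\GO$, and $\BT_\GO\BS=\BS\BK$.

It remains to exclude $\pm1/2$ from $\sigma_\ess(\BK)$. Let $B$ be a ball containing $\overline\GO$, and let $A$ be $\GO$ or $B\setminus\overline\GO$. For $u\in\Gcal_\GO$, the trace theorem and Korn's inequality in $A$ give
$$
E(u)\le C_\GO\|u\|^2_{H^{1/2}(\p\GO)}\le C'_\GO\big(E_A(u)+\|u\|_{L^2(B)}^2\big).
$$
Along a normalized, weakly null sequence of approximate eigenvectors for $1/2$ or $-1/2$, the right-hand side would tend to $0$ for one choice of $A$. This is impossible.
\end{proof}

For an $L$-Lipschitz function $\phi$ we write $D^+=D_\phi$ and $D^-=\Rbb^d\setminus\overline{D_\phi}$. We denote by $\BK_\phi$ the restriction of $\BT_{D_\phi}$ to $\Gcal_{D_\phi}$. The next lemma uses the method of Kondratiev and Oleinik \cite{KO} for Korn's inequality.

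\begin{lemma}\label{lem:gap}
We have $E(u)\le CE_{D^\pm}(u)$ for $u\in\Gcal_{D_\phi}$. Consequently $\|\BK_\phi\|\le1/2-c$.
\end{lemma}

\begin{proof}
Put $t=x_d-\phi(x')$. The second derivatives of $u$ are linear combinations of first derivatives of $\hatna u$, which is biharmonic in $D^+$. Hence $|\nabla^2u(x)|^2\le Ct^{-d-2}\int_{B(x,ct)}|\hatna u|^2$. Hardy's inequality on vertical half-lines now gives
$$
\int_{D^+}|\nabla u|^2\le4\int_{D^+}t^2|\p_d\nabla u|^2\le CE_{D^+}(u).
$$
Extend $u|_{D^+}$ to $\tilde u\in V$ by the bi-Lipschitz reflection $t\mapsto-t$. Since $u$ has the least energy among fields with its trace, $E(u)\le E(\tilde u)\le CE_{D^+}(u)$. The proof for $D^-$ is the same.
\end{proof}

We next consider the half-spaces $H^\pm=\{\pm x_d>0\}$. Put $x^*=(x',-x_d)$. The mirror image of a function is $h^*(x)=h(x^*)$, and that of a vector field is $u^*(x)=(u(x^*))^*$. With a harmonic function $h$ we associate
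\beq\label{wv}
w=\nabla h,\qquad v=\nabla h^*-2(\p_dh^*)e_d+\frac2\kappa\,x_d\nabla\p_dh^* .
\eeq
Clearly $\Lcal w=0$. Also $\Lcal v=0$, because $\Delta v=\frac4\kappa\nabla\p_d^2h^*$ and $\nabla\cdot v=(\frac2\kappa-2)\p_d^2h^*$. Let $\nabla'$ be the gradient in $x'$, and put $a=\nabla'\p_dh$ and $b=\p_d^2h$. Direct differentiation shows that on $\{x_d=0\}$
\beq\label{bdry}
\begin{gathered}
w=v,\qquad \p_d(w-v)=2\big((1+\kappa^{-1})a,\ (1-\kappa^{-1})b\big),\\
(\Cbb\hatna w)e_d=2\mu(a,b)=-\kappa(\Cbb\hatna v)e_d .
\end{gathered}
\eeq
Suppose that $h$ is harmonic near $\overline{H^+}$ and $\nabla^jh=O(|x|^{2-d-j})$ there for all $j$. Then Green's formula gives
\beq\label{eigen}
E_{H^+}(w,u)=\kappa E_{H^-}(v,u)\qquad\text{for all }u\in V.
\eeq

The following lemma is the familiar computation of the principal symbol (compare \cite{AKM, FJK}).

\begin{lemma}\label{lem:flat}
If $\ell$ is affine, then $\sigma(\BK_\ell)=\{-k_0,0,k_0\}$, and so $p_3(\BK_\ell)=0$.
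\end{lemma}

\begin{proof}
We may assume $\ell=0$. By \eqref{eigen}, the field equal to $w$ in $H^+$ and to $v$ in $H^-$ is an eigenvector with eigenvalue $\frac{1-\kappa}{2(1+\kappa)}=-k_0$. Its mirror image has eigenvalue $k_0$. If $g:H^+\to\Rbb^{d-1}$ is harmonic, decays rapidly and satisfies $\nabla'\cdot g=0$, then $(g(x',|x_d|),0)$ has opposite tractions on the two sides. So it has eigenvalue $0$.

At a tangential frequency $\xi\ne0$, the traces of these three types of fields are multiples of $(i\xi,-|\xi|)$, of $(i\xi,|\xi|)$, and of $(\xi^\perp,0)$ with $\xi^\perp\perp\xi$ arbitrary. These vectors span $\Cbb^d$. Hence every trace with Fourier transform in $C_c^\infty(\Rbb^{d-1}\setminus\{0\})^d$ belongs to a sum of such eigenvectors. These traces are dense in $\dot H^{1/2}$, so the eigenvectors span a dense subspace of $\Gcal_{H^+}$.
\end{proof}

\section{The upper estimate on Lipschitz graphs}\label{sec:upper}

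For an $L$-Lipschitz function $\phi$ on $\Rbb^{d-1}$ define
$$
\beta_\phi(y,r)=\inf_{\ell\ \text{affine}}\ \sup_{B(y,r)}\frac{|\phi-\ell|}{r},\qquad [\phi]=\sup_{y,r}\beta_\phi(y,r).
$$
Then $[\phi]\le L$, and $[\phi]=0$ only if $\phi$ is affine. Let $m(y,r)$ be the average of $\nabla\phi$ over $B(y,r)$. Suppose that $|\phi-\ell|\le\delta r$ on $B(y,r)$. By the divergence theorem, the average of $\nabla\phi$ over any sub-ball of radius at least $r/2$ differs from $\nabla\ell$ by at most $C\delta$. Applying this once, and then along a chain of nested balls, we get
\begin{align}
|\phi(z)-\phi(y)-m(y,r)\cdot(z-y)|&\le C[\phi]\,r&&\text{if }|z-y|\le r,\label{z1}\\
|m(y,r)-m(z,R)|&\le C[\phi]\log(2R/r)&&\text{if }B(y,r)\subset B(z,R).\label{z2}
\end{align}

\begin{prop}\label{prop:upper}
For every $L$-Lipschitz function $\phi$ we have $\|p_3(\BK_\phi)\|\le C[\phi]$.
\end{prop}

\begin{proof}
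\emph{Step 1: removing the singularity of $P$.} Fix a radial $\Psi\in C_c^\infty(B(0,1))$ with $\int\Psi=1$ and $\int|x|^2\Psi=0$, and put $\Psi_r=r^{-d}\Psi(\cdot/r)$. If $f$ is biharmonic in $B(x,r)$, its mean over the sphere of radius $s<r$ about $x$ is $f(x)+s^2\Delta f(x)/(2d)$. Hence $\Psi_r*f(x)=f(x)$. The convolution kernel $P_r$ of $\tau\mapsto\Psi_r*P\tau$ is smooth and satisfies
\beq\label{Pr}
|P_r(x)|\le C(r+|x|)^{-d},\qquad|\nabla P_r(x)|\le C(r+|x|)^{-d-1}.
\eeq
If $\nabla\cdot\Cbb\tau=0$ in $B(x,r)$, then $P\tau=\hatna u$ with $\Lcal u=0$ in that ball. So $P\tau$ is biharmonic there, and
\beq\label{mv}
P\tau(x)=P_r*\tau(x).
\eeq

Let $\Phi(x)=(x',x_d+\phi(x'))$ and $c_0=(1+L^2)^{-1/2}$. The map $\Phi$ is bi-Lipschitz, preserves volume and takes $H^\pm$ onto $D^\pm$. The ball $B(\Phi(x),c_0|x_d|)$ does not meet $\p D^+$. Let $R_\phi$ be the integral operator with the kernel
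$$
R_\phi(x,y)=P_{c_0|x_d|}(\Phi(x)-\Phi(y)).
$$
For $x_d,y_d\ne0$ put
$$
\rho(x,y)=|x'-y'|+|x_d|+|y_d|,\qquad N(x,y)=\frac{\rho(x,y)^2}{|x_d||y_d|},\qquad M=\rho^{-d}N^{1/4}.
$$
Then $N\ge4$, and $|R_\phi|\le C\rho^{-d}\le CM$ by \eqref{Pr}. Integrating first in $y'$, we find
$$
\int M(x,y)|y_d|^{-1/2}dy=C|x_d|^{-1/4}\int_0^\infty(|x_d|+t)^{-1/2}t^{-3/4}dt=C|x_d|^{-1/2}.
$$
By the Schur test, the symmetric kernel $M$ defines a bounded operator on $L^2$, which we also call $M$. So $R_\phi$ is bounded on $X$. Define
$$
A_\phi=p_3(R_\phi s_{H^+})\,R_\phi\,\chi_{H^+}R_\phi\,\chi_{H^-}.
$$

Call $\tau\in X$ balanced if $\nabla\cdot\Cbb\tau=0$ off $\p D^+$. Multiplication by $s_{D^+}$ preserves this property, and $P$ maps balanced fields into $\Gcal_{D_\phi}$. By \eqref{mv}, composition with $\Phi$ turns $P$ into $R_\phi$ on balanced fields. For arbitrary $\tau\in X$ the field $\chi_{D^+}P\chi_{D^-}\tau$ is balanced, and \eqref{mv} applies to this $P$ as well, since $\chi_{D^-}\tau$ vanishes in $D^+$. Therefore
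\beq\label{Aphi}
A_\phi[\tau\circ\Phi]=\big(p_3(\BK_\phi)P\chi_{D^+}P\chi_{D^-}\tau\big)\circ\Phi\qquad\text{for all }\tau\in X.
\eeq
Taking $\tau\in\Gcal_{D_\phi}$ and using \eqref{TP} and Lemma \ref{lem:gap}, we obtain $\|p_3(\BK_\phi)\|\le C\|A_\phi\|$.

If $\ell$ is affine with $|\nabla\ell|\le L$, then $A_\ell=0$ by \eqref{Aphi} and Lemma \ref{lem:flat}. In fact $A_\ell\tau(z)=0$ at every point with $z_d\neq0$, because $z\mapsto R_\ell(z,\cdot)$ is continuous into $L^2$ there.

\emph{Step 2: comparison with a half-space.} Fix $z$ with $z_d\neq0$, and let $\ell$ be the linear function with gradient $m(z',|z_d|)$. We claim that
\beq\label{diff}
|R_\phi(x,y)-R_\ell(x,y)|\le C[\phi]\,\rho(x,y)^{-d}\big(N(z,x)N(x,y)\big)^{1/4}.
\eeq
All convex combinations of $\phi$ and $\ell$ are $L$-Lipschitz. So, with $\rho=\rho(x,y)$, the estimates \eqref{Pr} and \eqref{z1} bound the left-hand side by
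$$
C\rho^{-d-1}|(\phi-\ell)(x')-(\phi-\ell)(y')|\le C\rho^{-d}\big([\phi]+|m(x',\rho)-m(z',|z_d|)|\big).
$$
Both $B(x',\rho)$ and $B(z',|z_d|)$ lie in $B(z',R)$, where $R=\rho(z,x)+\rho$. Both ratios $R/\rho$ and $R/|z_d|$ are at most $2N(z,x)N(x,y)$. Thus \eqref{diff} follows from \eqref{z2}.

We also have
\beq\label{tri}
N(z,y)\le N(z,x)N(x,y).
\eeq
Indeed, $\rho(z,y)\le\rho(z,x)+\rho(x,y)-|x_d|\le\rho(z,x)\rho(x,y)/|x_d|$, where the last step holds because both factors are at least $|x_d|$.

The operator $A_\phi$ is a linear combination of two products. They contain three and five factors $R_\phi$, separated by bounded multipliers which do not depend on $\phi$. Write each product at $z$ as an integral over chains $y_0=z,y_1,\dots,y_j$, and replace $R_\phi$ by $R_\ell$ one factor at a time. By \eqref{diff} and \eqref{tri}, the kernel of each resulting difference is at most $C[\phi]\prod_{i=1}^jM(y_{i-1},y_i)$. Hence
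$$
|A_\phi\tau(z)|=|(A_\phi-A_\ell)\tau(z)|\le C[\phi]\,(M^3+M^5)[|\tau|](z).
$$
The right-hand side does not involve $\ell$. Since $z$ is arbitrary, $\|A_\phi\|\le C[\phi]$.
\end{proof}

\section{Rigidity of the half-space and the lower estimate}\label{sec:lower}

This section is devoted to the following estimate.

\begin{prop}\label{prop:lower}
For every $L$-Lipschitz function $\phi$ we have $\|\BK_\phi\|-k_0\ge c[\phi]$.
\end{prop}

Put $\varepsilon(\phi)=\max\{\|\BK_\phi\|-k_0,0\}$. For $u\in V$, let $\tilde u$ be its orthogonal projection onto $\Gcal_{D_\phi}$, and put $\|u\|_{\p D}^2=E(\tilde u)$. This is the least energy of a field having the same trace on $\p D^+$ as $u$.

\begin{lemma}\label{lem:basic}
Let $w,v\in V$ and suppose that $\Lcal w=0$ in $D^\pm$. Then
$$
c\|w-v\|_{\p D}^2\le E_{D^\pm}(w)-2E_{D^\pm}(w,v)+\kappa E_{D^\mp}(v)+C\varepsilon(\phi)E(v).
$$
\end{lemma}

\begin{proof}
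We treat the upper signs. From $|E_{D^+}(\tilde v)-E_{D^-}(\tilde v)|\le2(k_0+\varepsilon(\phi))E(\tilde v)$ we obtain
$$
E_{D^+}(\tilde v)\le\kappa E_{D^-}(\tilde v)+C\varepsilon(\phi)E(\tilde v)\le\kappa E_{D^-}(v)+C\varepsilon(\phi)E(v).
$$
Since $\Lcal w=0$ in $D^+$, we have $\tilde w=w$ there and $E_{D^+}(w,\tilde v)=E_{D^+}(w,v)$. Lemma \ref{lem:gap} therefore gives
$$
cE(\tilde w-\tilde v)\le E_{D^+}(\tilde w-\tilde v)=E_{D^+}(w)-2E_{D^+}(w,v)+E_{D^+}(\tilde v).
$$
The lemma follows from these two inequalities.
\end{proof}

We shall view the graph of $\phi$ from the graph of an affine function $\ell$ with $|\nabla\ell|\le L+1$. Apply a rigid motion which takes $(0,\ell(0))$ to the origin and $D_\ell$ to $H^+$. Identifying $y\in\Rbb^{d-1}$ with $(y,0)$, we then have
\beq\label{oblique}
D^+=\{y+t\omega:\ y\in\Rbb^{d-1},\ t>g(y)\},\qquad g(Jy)=\gamma\,(\phi-\ell)(y).
\eeq
Here $\omega$ is a vector with $\omega_d=1$ and $|\omega|\le C$, the number $\gamma$ lies in $[c,1]$, and $J$ is a linear map with $|y|\le|Jy|\le C|y|$. We call $g$ the \emph{height function} of the pair $(\phi,\ell)$. It is $C$-Lipschitz. Note that $|y+t\omega|\ge c|y|$.

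As test functions we take finite sums
\beq\label{test}
h(x)=\sum_j\alpha_j|x-z_j|^{2-d},\qquad \alpha_j\in\Rbb,\quad z_j\in\{x_d=-1\}.
\eeq
Let $w$ and $v$ be given by \eqref{wv}. We modify $w$ in the balls $B(z_j,1/2)$ and $v$ in the balls $B(z_j^*,1/2)$ so that both become smooth elements of $V$. Put
$$
q=e(w,w)-2e(w,v)-\kappa\,e(v,v).
$$
This function is smooth on $\Rbb^d$, and $|\nabla^jq|\le C_h(1+|x|)^{-2d-j}$ for $j=0,1$.

Suppose that $B(z_j,1/2)\subset D^-$ and $B(z_j^*,1/2)\subset D^+$ for all $j$. Then
\begin{align}
c\|w-v\|_{\p D}^2&\le-\int_{\Rbb^{d-1}}\int_0^{g(y)}q(y+t\omega)\,dt\,dy+C_h\varepsilon(\phi),\label{plus}\\
0&\le\phantom{-}\int_{\Rbb^{d-1}}\int_0^{g(y)}q((y+t\omega)^*)\,dt\,dy+C_h\varepsilon(\phi).\label{minus}
\end{align}
To see this, note that $E_{H^+}(w)=E_{H^+}(w,v)=\kappa E_{H^-}(v)$, by \eqref{eigen} and because $w=v$ on $\{x_d=0\}$. Hence
$$
E_{D^+}(w)-2E_{D^+}(w,v)+\kappa E_{D^-}(v)=\int(\chi_{D^+}-\chi_{H^+})\,q\,dx ,
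$$
and Lemma \ref{lem:basic} gives \eqref{plus}. The same argument for $w^*$ and $v^*$, with the lower signs, gives \eqref{minus}.

We need the restriction of $q$ to $\{x_d=0\}$. There $\nabla(w-v)=W\otimes e_d$ with $W=\p_d(w-v)$. By \eqref{bdry},
$$
e(w,w)-e(w,v)=2\mu\,W\cdot(a,b)=\kappa\big(e(v,v)-e(w,v)\big),
$$
so that $q=-(1+\kappa)e(w,v)$. Since $e(w,w)=2\mu(|\nabla'^2h|^2+2|a|^2+b^2)$, we find
\beq\label{q0}
q|_{x_d=0}=2\mu(1+\kappa)\,Q(h,h),\qquad Q(h,h)=\frac2\kappa|a|^2+\Big(1-\frac2\kappa\Big)b^2-|\nabla'^2h|^2 .
\eeq
We regard $Q$ as a symmetric bilinear form whose values are functions on $\Rbb^{d-1}$.

For $j=1,2$ let $L^2_j=L^2(\Rbb^{d-1},(1+|y|)^{-2d-j}dy)$, with norm $\|\cdot\|_j$.

\begin{lemma}\label{lem:lin}
Let $g_n$ be the height functions of pairs $(\phi_n,\ell_n)$ as above. Let $\delta_n>0$ satisfy $\delta_n\to0$ and $\varepsilon(\phi_n)/\delta_n\to0$. If $g_n/\delta_n$ is bounded in $L^2_1$ and converges to $\psi$ in $L^2_{\rm loc}$, then $\psi$ is affine.
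\end{lemma}

\begin{proof}
The functions $g_n$ are uniformly Lipschitz and tend to $0$ in $L^2_{\rm loc}$, hence locally uniformly. So for a fixed $h$ of the form \eqref{test}, the inequalities \eqref{plus} and \eqref{minus} hold for large $n$. Both integrands differ from $q(y,0)$ by at most $C_h|t|(1+|y|)^{-2d-1}$. It follows that
$$
\Big|\int g_n(y)\,q(y,0)\,dy\Big|\le C_h\big(\|g_n\|_1^2+\varepsilon(\phi_n)\big)=o(\delta_n).
$$
Since $g_n/\delta_n\to\psi$ weakly in $L^2_1$, we obtain $\int\psi\,Q(h,h)\,dy=0$. By polarization,
\beq\label{Qzero}
\int\psi\,Q(h_1,h_2)\,dy=0
\eeq
for $h_j=|x-z_j|^{2-d}$ with any $z_1,z_2\in\{x_d=-1\}$.

For these functions $|Q(h_1,h_2)|\le C|z_1|^d|z_2|^d(1+|y|)^{-2d}$. So we may integrate \eqref{Qzero} in $z_1'$ and $z_2'$ against Schwartz functions. The Fourier transform of $|x+e_d|^{2-d}$ in $x'$ is a constant multiple of $|\xi|^{-1}e^{-|\xi|(x_d+1)}$ for $x_d>-1$. Thus \eqref{Qzero} holds for
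$$
h_1=\int e^{ix'\cdot\xi-x_d|\xi|}f_1(\xi)\,d\xi,\qquad h_2=\int e^{-ix'\cdot\eta-x_d|\eta|}f_2(\eta)\,d\eta,
$$
where $f_1,f_2\in C_c^\infty(\Rbb^{d-1}\setminus\{0\})$ are arbitrary. By \eqref{q0}, this means that the distribution $\Sigma(\xi,\eta)\widehat\psi(\eta-\xi)$ vanishes on $\{\xi\neq0,\ \eta\ne0\}$, where
$$
\Sigma(\xi,\eta)=\frac2\kappa|\xi||\eta|\,\xi\cdot\eta+\Big(1-\frac2\kappa\Big)|\xi|^2|\eta|^2-(\xi\cdot\eta)^2 .
$$
Put $\eta=\xi+\zeta$, with $\zeta$ in a fixed bounded open set and $|\xi|$ large. Then
$$
\Sigma=\big(|\xi|^2|\zeta|^2-(\xi\cdot\zeta)^2\big)\Big(1-\frac2\kappa\,\frac{|\xi||\eta|}{|\xi||\eta|+\xi\cdot\eta}\Big).
$$
The second factor is smooth and tends to $1-\kappa^{-1}\ne0$ as $|\xi|\to\infty$. Hence $(|\xi|^2|\zeta|^2-(\xi\cdot\zeta)^2)\widehat\psi(\zeta)=0$ on that open set for all large $\xi$. This is a polynomial in $\xi$, so its coefficients vanish. As the open set is arbitrary, $\p_i\p_j\psi=\delta_{ij}\Delta\psi$ in $\Rbb^{d-1}$. Taking the trace gives $(d-2)\Delta\psi=0$, and therefore $\nabla^2\psi=0$.
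\end{proof}

We can now prove the rigidity theorem.

\begin{lemma}\label{lem:rigid}
If $\phi$ is Lipschitz and $\|\BK_\phi\|\le k_0$, then $\phi$ is affine.
\end{lemma}

\begin{proof}
\emph{Step 1: one test function.} Take $h=|x+e_d|^{2-d}$. Since $w=v$ on $\{x_d=0\}$, we can write $w-v=x_dW$ with $W$ smooth on $\Rbb^d$. We claim that for some $R,t_0>0$
\begin{align}
|q(x)-q(x^*)|&\le C|x_d|(1+|x|)^{-2d-2}&&\text{for all }x,\label{odd}\\
|W(x)|&\ge c(1+|x|)^{-d}&&\text{if }|x|\ge R\text{ or }|x_d|\le t_0.\label{W}
\end{align}
Let $q^s$ and $W^s$ be formed in the same way from $h_s=|x+se_d|^{2-d}$, with no modification near the poles. In the cone $|s|<|x|$ they are smooth functions of $(x,s)$, homogeneous of degrees $-2d$ and $-d$. For $s=1$ and $|x|\ge2$ they agree with $q$ and $W$.

Replacing $h$ by $h^*$ in \eqref{wv} replaces $w,v$ by $w^*,v^*$. Since $h_s^*=h_{-s}$, we get $q^s(x^*)=q^{-s}(x)$. So $q^s(x)-q^s(x^*)$ is odd both in $s$ and in $x_d$. It is therefore $sx_d$ times a smooth function homogeneous of degree $-2d-2$. This proves \eqref{odd} for $|x|\ge2$. For $|x|\le2$ it follows from the smoothness of $q$.

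Next, $W=W^0+O(|x|^{-d-1})$ at infinity, and \eqref{wv} gives
$$
W^0\cdot e_d=-\frac{2(d-2)}{|x|^d}\Big(1-\frac1\kappa+\frac d\kappa\,\frac{x_d^2}{|x|^2}\Big).
$$
As $\kappa>1$, this proves \eqref{W} for $|x|\ge R$. On $\{x_d=0\}$ the Hessian of $h$ is invertible, so $(a,b)=(\nabla^2h)e_d\ne0$, and $W\neq0$ by \eqref{bdry}. The rest of \eqref{W} follows by continuity.

\emph{Step 2: blow-up.} Suppose that $\phi$ is not affine. By Rademacher's theorem we may assume, after a translation, that $\phi(0)=0$ and that $\phi$ is differentiable at $0$. The functions $\phi_n(y)=n\phi(y/n)$ converge to a linear function, locally uniformly and in $L^2_2$. Moreover $\varepsilon(\phi_n)=0$.

Let $\ell_n$ be the orthogonal projection of $\phi_n$ onto the affine functions in $L^2_2$. It converges to the same linear function, so $|\nabla\ell_n|\le L+1$ for large $n$. Let $g_n$ be the height function of $(\phi_n,\ell_n)$, and put $\delta_n=\|g_n\|_2$. Then $\delta_n>0$, $\delta_n\to0$, and $g_n\to0$ locally uniformly. By \eqref{oblique} and the choice of $\ell_n$,
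\beq\label{far}
\|g_n-\ell\|_2\ge c\,\delta_n\qquad\text{for every affine }\ell .
\eeq

\emph{Step 3: a Caccioppoli inequality.} For large $n$, add \eqref{plus} and \eqref{minus} for the domain $D_n^+$ given by $g_n$ and $\omega_n$. By \eqref{odd},
$$
\|w-v\|_{\p D_n}^2\le C\int g_n^2(1+|y|)^{-2d-2}dy=C\delta_n^2 .
$$
The trace of $w-v$ on $\p D_n^+$ is $f_n=g_nW_n$, where $W_n(y)=W(y+g_n(y)\omega_n)$. The maps $(y,t)\mapsto y+(t+g_n(y))\omega_n$ are uniformly bi-Lipschitz. The trace theorem and Hardy's inequality for $\dot H^{1/2}(\Rbb^{d-1})$, which holds since $d-1\ge2$, therefore give
$$
\int\frac{|f_n|^2}{|y|}\,dy\le C\|f_n\|^2_{\dot H^{1/2}}\le C\delta_n^2 .
$$
For large $n$, \eqref{W} holds on all of $\p D_n^+$, so $|W_n(y)|\ge c(1+|y|)^{-d}$. Hence $\|g_n\|_1\le C\delta_n$.

Furthermore, $f_n/\delta_n$ is bounded in $H^{1/2}_{\rm loc}$, so a subsequence converges in $L^2_{\rm loc}$. We have $g_n=f_n\cdot W_n/|W_n|^2$, and $W_n\to W(\cdot,0)$ locally uniformly. So $g_n/\delta_n$ converges in $L^2_{\rm loc}$ to some $\psi$. Because of the bound in $L^2_1$, it also converges in $L^2_2$. By \eqref{far}, $\psi$ is not affine. This contradicts Lemma \ref{lem:lin}.
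\end{proof}

\noindent{\sl Proof of Proposition \ref{prop:lower}}.
Suppose that the estimate fails. Then there are $L$-Lipschitz functions $\phi_n$ with $\|\BK_{\phi_n}\|-k_0<[\phi_n]/n$. Put $\delta_n=[\phi_n]$. By Lemma \ref{lem:flat}, $\delta_n>0$, and $\varepsilon(\phi_n)\le\delta_n/n\le L/n$. After translations and dilations we may assume that
\beq\label{norml}
\phi_n(0)=0,\qquad\beta_{\phi_n}(0,1)\ge\delta_n/2 .
\eeq
We may also assume that $\phi_n$ converges locally uniformly to some $\phi$.

Apply \eqref{strong} to continuous functions supported in $\{k_0<|t|<1/2\}$. It shows that $\BT_{D_\phi}$ has no spectrum in this set. By Lemma \ref{lem:gap}, $\|\BK_\phi\|\le k_0$. So $\phi$ is affine by Lemma \ref{lem:rigid}, and \eqref{norml} gives $\delta_n\to0$.

Let $\ell_n$ be the linear function whose gradient is the average of $\nabla\phi_n$ over $B(0,1)$. By \eqref{z1} and \eqref{z2}, the functions $(\phi_n-\ell_n)/\delta_n$ are locally equicontinuous and bounded by $C(1+|y|)\log(2+|y|)$. A subsequence converges locally uniformly, and the limit is not affine by \eqref{norml}. Pass to a further subsequence along which $J$ and $\gamma$ in \eqref{oblique} converge. Then the height functions divided by $\delta_n$ are bounded in $L^2_1$ and converge locally uniformly to a function which is not affine. This contradicts Lemma \ref{lem:lin}. \qed

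\section{Proofs of main theorems}\label{sec:proof}

Two lemmas connect the bounded domain $\GO$ with graph domains.

\begin{lemma}\label{lem:blow}
Let $x_n\in\p\GO$, $r_n\to0$ and $\GO_n=(\GO-x_n)/r_n$. Suppose that, in some orthonormal coordinates, $\chi_{\GO_n}\to\chi_{D_\phi}$ a.e. for a Lipschitz function $\phi$. Then $\sigma(\BK_\phi)\subset\sigma_\ess(\BK)$.
\end{lemma}

\begin{proof}
The unitary operators $U_nu=r_n^{1-d/2}u((\cdot-x_n)/r_n)$ on $V$ tend weakly to $0$, and $\BT_\GO U_n=U_n\BT_{\GO_n}$. If a continuous function $f$ vanishes on $\sigma_\ess(\BT_\GO)$, then $f(\BT_\GO)$ is compact. By \eqref{strong},
$$
\|f(\BT_{D_\phi})u\|=\lim_{n\to\infty}\|f(\BT_\GO)U_nu\|=0\qquad\text{for all }u\in V.
$$
Thus $\sigma(\BT_{D_\phi})\subset\sigma_\ess(\BT_\GO)$. Lemmas \ref{lem:ident} and \ref{lem:gap} complete the proof.
\end{proof}

\begin{lemma}\label{lem:loc}
Let $O_1,\dots,O_k$ be open sets covering $\p\GO$. Suppose that $\GO\cap O_j=D_j\cap O_j$, where $D_j$ is the image of a Lipschitz graph domain $D_{\phi_j}$ under a rigid motion. Then $\sigma_\ess(\BK)\subset\bigcup_j\sigma(\BK_{\phi_j})$.
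\end{lemma}

\begin{proof}
Write $\equiv$ for equality modulo compact operators on $X$. We use the standard fact that $P\eta\equiv\eta P$ for $\eta\in C_c^\infty(\Rbb^d)$. Choose real $\eta_j\in C_c^\infty(O_j)$ such that $\sum\eta_j^2\le1$, with equality near $\p\GO$, and put $\eta_0=1-\sum\eta_j^2$.

Let $f$ be a polynomial with $f(\pm1/2)=0$. Since $\eta_0\chi_\GO\in C_c^\infty$, we have
$$
\eta_0P\chi_\GO P\chi_{\GO^c}\equiv P(\eta_0\chi_\GO)P\chi_{\GO^c}\equiv P\eta_0\chi_\GO\chi_{\GO^c}=0 .
$$
So $\eta_0f(\BT_\GO)P\equiv0$ by \eqref{TP}. For $j\ge1$ we have $\eta_js_\GO=\eta_js_{D_j}$, and $\eta_j$ commutes with every factor modulo compact operators. Therefore
$$
f(\BT_\GO)P\equiv\sum_{j=1}^k\eta_j\,f(\BT_{D_j})P\,\eta_j .
$$
By uniform approximation, this holds for all continuous $f$ with $f(\pm1/2)=0$. If such an $f$ vanishes on every $\sigma(\BK_{\phi_j})$, the right-hand side is zero, and so $f$ vanishes on $\sigma_\ess(\BT_\GO)$. Now use Lemma \ref{lem:ident}.
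\end{proof}

We also compare the two kinds of $\beta$-numbers. If $\GO$ coincides with $D_\phi$ in $B(x,(2+L)r)$ and $x=(x',\phi(x'))$, then
\beq\label{betas}
\beta_\GO(x,r)\le\beta_\phi(x',r)\le C\beta_\GO(x,(1+L)r).
\eeq
The first inequality is clear. For the second, suppose that $|\nu'\cdot y+\nu_d\phi(y)-t|\le\delta r$ on $B(x',r)$, where $(\nu',\nu_d)$ is a unit vector. Moving $y$ from $x'$ in the direction $\nu'$ gives $|\nu'|\le L|\nu_d|+2\delta$. If $\delta\le1/4$, then $|\nu_d|\ge1/(2L+2)$, and so $\beta_\phi(x',r)\le C\delta$. Otherwise $\beta_\phi(x',r)\le L\le4L\delta$.

\medskip
\noindent{\sl Proof of Theorem \ref{thm:main}}.
At a point of differentiability of $\p\GO$ the blow-up is a half-space. Lemmas \ref{lem:flat} and \ref{lem:blow} show that $\{-k_0,0,k_0\}\subset\sigma_\ess(\BK)$. The middle inequality of \eqref{main} then follows from $|p_3(t)|\ge2k_0^2(|t|-k_0)$ for $|t|\ge k_0$.

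To prove the first inequality, choose $x_n\in\p\GO$ and $r_n\to0$ with $\beta_\GO(x_n,r_n)\to\theta(\GO)$. We may assume that $x_n$ converges, so that all points lie in a single chart with graph function $\phi$. We may also assume that the functions $(\phi(x_n'+r_ny)-\phi(x_n'))/r_n$ converge locally uniformly to an $L$-Lipschitz function $\phi_\infty$. By \eqref{betas}, $[\phi_\infty]\ge\beta_{\phi_\infty}(0,1)\ge\theta(\GO)$. Lemma \ref{lem:blow} and Proposition \ref{prop:lower} give
$$
\|\BK\|_\ess\ge\|\BK_{\phi_\infty}\|\ge k_0+c\,\theta(\GO).
$$

For the last inequality fix $\theta'>\theta(\GO)$. Take a chart centered at a boundary point, with graph function $\phi$. By \eqref{betas}, there is $r>0$ such that $\beta_\phi(y,s)\le C\theta'$ whenever $B(y,s)\subset B(0,4r)$. Let $\ell$ be a best affine approximation of $\phi$ on $B(0,4r)$, so that $|\phi-\ell|\le Cr\min\{1,\theta'\}$ there. Fix $\eta\in C_c^\infty(B(0,2))$ with $\eta=1$ on $B(0,1)$, and put
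$$
\tilde\phi=\ell+\eta(\cdot/r)(\phi-\ell).
$$
This function is $C$-Lipschitz and agrees with $\phi$ on $B(0,r)$.

We check that $[\tilde\phi]\le C\theta'$. On a ball of radius $s\ge r$, or on a ball disjoint from $B(0,2r)$, we have $|\tilde\phi-\ell|\le C\theta's$. Any other ball, of radius $s<r$, lies in $B(0,4r)$. On it $\phi-\ell=\ell'+O(\theta's)$ for an affine $\ell'$ with $|\ell'|\le C\theta'r$, and hence $|\nabla\ell'|\le C\theta'r/s$. The second derivatives of $\eta(\cdot/r)\ell'$ are then $O(\theta'/s)$. So $\tilde\phi$ is within $C\theta's$ of an affine function on this ball, as required.

Finitely many such charts cover $\p\GO$. By Lemma \ref{lem:loc} and Proposition \ref{prop:upper},
$$
\|p_3(\BK)\|_\ess\le\max_j\|p_3(\BK_{\tilde\phi_j})\|\le C\theta' .
$$
Letting $\theta'\to\theta(\GO)$ completes the proof. \qed

\medskip
\noindent{\sl Proof of Theorem \ref{thm:char}}.
The equivalence of (i), (iii) and (iv) is immediate from \eqref{main}, and (ii) clearly implies (i). Suppose that (i) holds. By the spectral mapping theorem and Theorem \ref{thm:main}, $\sigma_\ess(\BK)=\{-k_0,0,k_0\}$. So $\BK$ has countable spectrum and an orthonormal basis of eigenfunctions. The eigenvalues, listed with multiplicity, cluster exactly at these three points. Assigning each eigenvalue to a nearest one gives (ii).

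Finally, each of the three quadratic polynomials is nonzero at one of the points $0,\pm k_0$. These points always belong to $\sigma_\ess(\BK)$, so the corresponding operators are not compact. \qed

\section*{Conclusion}

Among bounded Lipschitz domains in dimension $d\ge3$, compactness of $\BK(\BK^2-k_0^2\BI)$ and the three-sequence structure of the spectrum are both equivalent to asymptotic flatness of the boundary. In general, the essential norm of $\BK$ exceeds $k_0$ by an amount comparable to $\theta(\GO)$.

One natural question is not settled here. If $\theta(\GO)>0$, Theorem \ref{thm:main} shows that a polynomial $p$ with $p(\BK)$ compact must be a multiple of $p_3$ and must have a real root outside $[-k_0,k_0]$. We expect that no such nonzero polynomial exists, but we have not proved this. The planar case is not covered either, since Lemmas \ref{lem:lin} and \ref{lem:rigid} use $d\ge3$.

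\end{document}
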